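\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\colon}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\eend}{\operatorname{end}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\sss}{\mathrm{ss}}

\begin{document}

\title[Semicontinuity on module varieties]
{Semicontinuity on module varieties via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss}, Labardini-Fragoso and Schr\"oer showed that truncated Euler maps on module varieties are semicontinuous, and they characterized the irreducible components without a dense orbit by strict inequalities of generic values.
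We give short proofs of both theorems.
The first follows by induction from one short exact sequence.
The second follows from Cramer's rule, which also gives a local version valid at every module.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Module varieties}
Fix an algebraically closed field $K$ and a finite-dimensional $K$-algebra $A$.
The $A$-module structures on $K^d$, that is, the algebra homomorphisms $M\df A \to M_d(K)$, form an affine variety $\md(A,d)$.
Its coordinates are the entries of the matrices $M(a)$, with $a$ in a fixed basis of $A$.
The points isomorphic to $M$ form an orbit $\cO_M$ under conjugation by $\operatorname{GL}_d(K)$.
Since this group is connected, each irreducible component of $\md(A,d)$ is a union of orbits.

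\subsection{Main results}
We write $\hom_A(M,N)$ and $\ext_A^i(M,N)$ for the dimensions of $\Hom_A(M,N)$ and $\Ext_A^i(M,N)$.
The \emph{truncated Euler maps} are
$$
\eta_t(M,N) := \sum_{i=0}^t (-1)^i \ext_A^i(M,N), \qquad t \ge 0.
$$
Our aim is to simplify the proofs of the two main theorems of \cite{GLFS}.
Here is the first one.

\begin{Thm}[{\cite[Theorem~1.1]{GLFS}}]\label{thm:main1}
Let $d,d',t \ge 0$.
Then $(-1)^t\eta_t$ is upper semicontinuous on $\md(A,d) \times \md(A,d')$.
\end{Thm}

The proof in \cite{GLFS} computes $\Ext$ from the bar resolution, shows that the dimension of the space of cocycles is upper semicontinuous in each degree, and then cancels terms in the alternating sum.
For $t \le 1$ these ingredients can be found in \cite[Section~4]{CBS02}.
We observe instead that a suitable non-minimal syzygy $\omega$ is a morphism of module varieties, and that
$$
\eta_t(M,N) = dd' - \eta_{t-1}(\omega(M),N).
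$$
So the theorem reduces to its case $t=0$, and no resolution has to be written down.
The module $\omega(M)$ is classical.
It is the tensor product of the bimodule of noncommutative $1$-forms \cite{CQ95} with $M$, and its iterates are the syzygies in the normalized bar resolution.

Let $\Omega^j(M)$ be the $j$-th syzygy in a minimal projective resolution of $M$, and let $\tau$ be the Auslander-Reiten translation.
Choose representatives $S(1),\ldots,S(n)$ of the simple modules.
The entries of the \emph{$g$-vector} and the \emph{$E$-invariant} (compare \cite{DWZ10,AIR14}) are
$$
g_i(M) := -\eta_1(M,S(i))
\text{\quad and \quad}
E(M,N) := \hom_A(N,\tau(M)).
$$

\begin{Cor}[{\cite[Corollaries~1.2--1.4]{GLFS}}]\label{cor:main1}
For $j \ge 0$ the numbers $\ext_A^j(M,N)$, $\hom_A(\Omega^j(M),N)$ and $E(M,N)$ are upper semicontinuous in $(M,N) \in \md(A,d) \times \md(A,d')$.
The numbers $g_i(M)$ and $E(M,M)$ are upper semicontinuous in $M \in \md(A,d)$.
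\end{Cor}

Let $\varphi$ be one of the maps $\hom_A$, $\ext_A^1$, $E$.
For an irreducible component $Z$ of $\md(A,d)$ put
\begin{align*}
\varphi(Z,Z) &:= \min\{ \varphi(M,N) \mid M,N \in Z \},
\\
\varphi(Z) &:= \min\{ \varphi(M,M) \mid M \in Z \}.
\end{align*}
By Corollary~\ref{cor:main1} these minima are attained on dense open subsets, so they are the generic values.
One writes $\eend_A(Z)$ for $\hom_A(Z)$.

\begin{Thm}[{\cite[Theorem~1.5]{GLFS}}]\label{thm:main2}
Let $Z$ be an irreducible component of $\md(A,d)$.
Each of the following inequalities holds if and only if no orbit is dense in $Z$:
\begin{itemize}\itemsep2mm
\item[(i)] $\hom_A(Z,Z) < \eend_A(Z)$;
\item[(ii)] $\ext_A^1(Z,Z) < \ext_A^1(Z)$;
\item[(iii)] $E(Z,Z) < E(Z)$.
\end{itemize}
\end{Thm}

To obtain (i), the authors of \cite{GLFS} compute the codimension of the set of isomorphic pairs in $Z \times Z$, using the dimensions of orbits and Chevalley's theorem on fibres.
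They combine this with Bongartz's vector bundles of homomorphisms \cite[Lemma~2.1]{B96} and the openness of bundle projections.
Then (ii) and (iii) are deduced separately.
Our proof uses neither dimensions of varieties nor vector bundles, and it treats the three inequalities together.
We keep the first module fixed and prove the following stronger, local statement, in which $M$ need not be generic.

\begin{Thm}\label{thm:local}
Let $\varphi \in \{ \hom_A,\ext_A^1,E \}$.
Every $M \in \md(A,d)$ has an open neighbourhood $U$ in $\md(A,d)$ such that
$$
\varphi(M,N) < \varphi(M,M)
\text{\quad for all } N \in U \setminus \cO_M.
$$
\end{Thm}

For $\varphi = \hom_A$ we write down a matrix $f(N)$, polynomial in $N$, which serves as a candidate for an isomorphism $M \to N$.
The neighbourhood is then given by $\det f(N) \neq 0$.
The principle behind this is old: an invertible solution of a linear system extends to nearby parameters as long as the rank of the system stays constant.
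It underlies Wasow's criterion for the similarity of families of matrices \cite{W62} and its algebraic form due to Ohm and Schneider \cite{OS64}.
In \cite{GLFS} it enters through Bongartz's lemma.

\subsection{Organization of the paper}
Section~\ref{sec:known} collects the standard facts that we use, together with their proofs.
Theorem~\ref{thm:main1} is proved in Section~\ref{subsec:truncated}, which depends only on Sections~\ref{subsec:semicont} and \ref{subsec:shift}.
Corollary~\ref{cor:main1} is deduced in Section~\ref{subsec:cor}, and Theorems~\ref{thm:local} and \ref{thm:main2} follow in Section~\ref{subsec:inequalities}.
Section~\ref{sec:examples} shows both constructions in a small case.
No result of \cite{GLFS} is assumed.

\subsection{Conventions}
The algebra $A$ has a unit $1 \neq 0$.
Modules are left modules of finite dimension, and $\otimes$ stands for $\otimes_K$.
Varieties carry the Zariski topology and may be reducible.
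The identity matrix in $M_d(K)$ is $I_d$, and an empty determinant equals $1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Known results on semicontinuous maps and syzygies}\label{sec:known}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Semicontinuous maps}\label{subsec:semicont}
A map $\eta\df X \to \Z$ on a variety is \emph{upper semicontinuous} if each $x \in X$ has an open neighbourhood on which $\eta \le \eta(x)$.
In this case $-\eta$ is called \emph{lower semicontinuous}.
Upper semicontinuity is a local property.
It is preserved by sums and by composition with morphisms $Y \to X$.

The rank of a matrix of polynomial functions on $X$ is lower semicontinuous, because the non-vanishing of a minor is an open condition.
Now $\Hom_A(M,N)$ is the space of solutions $h$ of the linear system
\begin{equation}\label{eq:system}
hM(a) = N(a)h \qquad (a \text{ in the fixed basis of } A),
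\end{equation}
whose coefficients are polynomial in $(M,N)$.
Hence $\hom_A$ is upper semicontinuous on $\md(A,d) \times \md(A,d')$.

\subsection{Dimension shifting}\label{subsec:shift}
Let $0 \to L \to P \to M \to 0$ be an exact sequence of modules with $P$ projective.
The long exact sequence for $\Hom_A(-,N)$ consists of
$$
0 \to \Hom_A(M,N) \to \Hom_A(P,N) \to \Hom_A(L,N) \to \Ext_A^1(M,N) \to 0
$$
and of isomorphisms $\Ext_A^{i-1}(L,N) \cong \Ext_A^i(M,N)$ for $i \ge 2$.
Taking dimensions gives
\begin{equation}\label{eq:shift}
\eta_t(M,N) = \hom_A(P,N) - \eta_{t-1}(L,N) \qquad (t \ge 1).
\end{equation}

\subsection{Minimal resolutions and $E$-invariants}\label{subsec:minimal}
Let $N^{\sss}$ be the direct sum of the composition factors of $N$.
Its isomorphism class is locally constant on $\md(A,d')$.
Indeed, the multiplicity of $S(i)$ in $N$ is the rank of $N(e_i)$, where $e_i$ is a primitive idempotent belonging to $S(i)$.
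The ranks of $N(e_i)$ and $N(1-e_i)$ are lower semicontinuous with sum $d'$, so both are locally constant.

Let $\cdots \to P_1 \to P_0 \to M \to 0$ be a minimal projective resolution.
The functors $\Hom_A(P_i,-)$ are exact, and by minimality the complex $\Hom_A(P_\bullet,N^{\sss})$ has zero differentials.
Therefore
\begin{equation}\label{eq:minimal}
\hom_A(P_i,N) = \hom_A(P_i,N^{\sss}) = \ext_A^i(M,N^{\sss}).
\end{equation}

Put $D := \Hom_K(-,K)$ and $\nu := D\Hom_A(-,A)$.
By definition, $\tau(M)$ is the kernel of $\nu P_1 \to \nu P_0$.
For projective $P$ there is a natural isomorphism $\Hom_A(N,\nu P) \cong D\Hom_A(P,N)$.
Thus $\Hom_A(N,\tau(M))$ is dual to the cokernel of $\Hom_A(P_0,N) \to \Hom_A(P_1,N)$.
The kernel of this map is $\Hom_A(M,N)$, so \eqref{eq:minimal} gives
\begin{equation}\label{eq:E}
E(M,N) = \hom_A(M,N) - \eta_1(M,N^{\sss}).
\end{equation}
This is the usual formula for $E$ in terms of $g$-vectors, see \cite[Proposition~2.4]{AIR14} and \cite[Section~2.5]{GLFS}.

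%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Truncated Euler maps}\label{subsec:truncated}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Choose a vector space decomposition $A = K1 \oplus B$, and let $a \mapsto \overline{a}$ be the projection onto $B$.
For $M \in \md(A,d)$ consider the epimorphism
$$
A^d = A \otimes K^d \to M, \qquad a \otimes v \mapsto M(a)v.
$$
It is bijective on the subspace $1 \otimes K^d$.
So the projection onto $B \otimes K^d$ is bijective on its kernel, with inverse $b \otimes v \mapsto b \otimes v - 1 \otimes M(b)v$.
The module structure of the kernel, carried over to $B \otimes K^d$, is therefore
\begin{equation}\label{eq:omega}
a \cdot (b \otimes v) = \overline{ab} \otimes v - \overline{a} \otimes M(b)v.
\end{equation}
Call this module $\omega(M)$.
Its underlying space does not depend on $M$, and \eqref{eq:omega} is polynomial in $M$.
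After choosing a basis of $B$ we thus have a morphism
$$
\omega\df \md(A,d) \to \md(A,d\dim B).
$$

We now use induction on $t$, for all $d$ and $d'$ at once.
The map $\eta_0 = \hom_A$ is upper semicontinuous.
For $t \ge 1$, formula \eqref{eq:shift} applied to $0 \to \omega(M) \to A^d \to M \to 0$ reads
$$
(-1)^t\eta_t(M,N) = (-1)^t dd' + (-1)^{t-1}\eta_{t-1}(\omega(M),N).
$$
The right hand side is upper semicontinuous by induction, since $(M,N) \mapsto (\omega(M),N)$ is a morphism.
\end{proof}

\subsection{Syzygies, $g$-vectors and $E$-invariants}\label{subsec:cor}
The deduction below follows \cite[Sections~3.2 and 3.3]{GLFS}, shortened by the use of $N^{\sss}$.

\begin{proof}[Proof of Corollary~\ref{cor:main1}]
By Theorem~\ref{thm:main1}, the map $(-1)^t\eta_t(-,S)$ is upper semicontinuous for each fixed module $S$.
This covers $g_i$.
Since $N^{\sss}$ is locally constant, it also shows that $(-1)^t\eta_t(M,N^{\sss})$ is upper semicontinuous in $(M,N)$.
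Now \eqref{eq:E} gives the claim for $E(M,N)$, and restriction to the diagonal gives it for $E(M,M)$.

For $j = 0$ the two remaining maps equal $\hom_A$.
For $j \ge 1$ they are sums of upper semicontinuous maps:
\begin{align*}
\ext_A^j(M,N) &= (-1)^j\eta_j(M,N) + (-1)^{j-1}\eta_{j-1}(M,N),
\\
\hom_A(\Omega^j(M),N) &= (-1)^j\eta_j(M,N) + (-1)^{j-1}\eta_{j-1}(M,N^{\sss}).
\end{align*}
The first identity is clear.
For the second, apply \eqref{eq:shift} $j$ times along a minimal projective resolution of $M$ and use \eqref{eq:minimal}.
\end{proof}

\subsection{Strict inequalities}\label{subsec:inequalities}

\begin{Lem}\label{lem:cramer}
Every $M \in \md(A,d)$ has an open neighbourhood $U$ such that each $N \in U$ with $\hom_A(M,N) \ge \hom_A(M,M)$ is isomorphic to $M$.
\end{Lem}

\begin{proof}
We may assume $d \ge 1$.
Put $r := d^2 - \hom_A(M,M)$.
Let $w_1,\ldots,w_r$ be a basis of a complement of $\End_A(M)$ in $M_d(K)$, let $w_0 := I_d$, and let $W$ be the span of $w_0,\ldots,w_r$.
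Then
$$
\dim W = r+1
\text{\quad and \quad}
W \cap \End_A(M) = KI_d.
$$
Restrict the system \eqref{eq:system} to $h \in W$.
For $N = M$ its solutions form a line, so we can select $r$ of its scalar equations which are independent for $N = M$.
For arbitrary $N$ the selected equations have an $r \times (r+1)$ coefficient matrix $T(N)$, polynomial in $N$, and
\begin{equation}\label{eq:inclusion}
W \cap \Hom_A(M,N) \subseteq \Ker T(N).
\end{equation}
Let $T_k(N)$ be obtained from $T(N)$ by deleting the column of $w_k$, and put
$$
f(N) := \sum_{k=0}^r (-1)^k \det(T_k(N))\, w_k \in W.
$$
We have $f(N) \neq 0$ exactly when $T(N)$ has rank $r$, and then $f(N)$ spans $\Ker T(N)$ by Cramer's rule.
In particular, $f(M)$ is a non-zero multiple of $I_d$.
Hence
$$
U := \{ N \in \md(A,d) \mid \det f(N) \neq 0 \}
$$
is an open neighbourhood of $M$.

Let $N \in U$ with $\hom_A(M,N) \ge d^2 - r$.
The dimensions of the subspaces $W$ and $\Hom_A(M,N)$ of $M_d(K)$ add up to more than $d^2$, so their intersection is non-zero.
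By \eqref{eq:inclusion} it is the line spanned by $f(N)$.
Thus the invertible matrix $f(N)$ is a homomorphism $M \to N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $\psi(N) := \varphi(M,N) - \hom_A(M,N)$.
For $\varphi = \hom_A$, $\ext_A^1$ and $E$ this equals
$$
0, \qquad -\eta_1(M,N) \text{\quad and \quad} -\eta_1(M,N^{\sss}),
$$
respectively, the last by \eqref{eq:E}.
The second map is upper semicontinuous in $N$ by Theorem~\ref{thm:main1}, and the third is locally constant.
So we can shrink the neighbourhood $U$ from Lemma~\ref{lem:cramer} until $\psi(N) \le \psi(M)$ for all $N \in U$.
For $N \in U \setminus \cO_M$ the lemma gives $\hom_A(M,N) < \hom_A(M,M)$.
Now add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\varphi \in \{ \hom_A,\ext_A^1,E \}$.

Suppose that no orbit is dense in $Z$.
Choose $M \in Z$ with $\varphi(M,M) = \varphi(Z)$, and let $U$ be as in Theorem~\ref{thm:local}.
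The set $U \cap Z$ is dense in $Z$, so it contains some $N \notin \cO_M$.
Then
$$
\varphi(Z,Z) \le \varphi(M,N) < \varphi(M,M) = \varphi(Z).
$$

Conversely, suppose that $Z = \overline{\cO_M}$.
The set of pairs on which $\varphi \ge \varphi(M,M)$ is closed by Corollary~\ref{cor:main1}.
It contains $\cO_M \times \cO_M$, and hence $Z \times Z$.
Therefore $\varphi(Z,Z) \ge \varphi(M,M) \ge \varphi(Z)$.
\end{proof}

The same proof works for every irreducible closed subset $Z$ of $\md(A,d)$ which is a union of orbits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Let $A = K[x]/(x^2)$, with simple module $S$, and take $B = Kx$.
By \eqref{eq:omega}, the element $x$ acts on $\omega(M)$ by the matrix $-M(x)$, which is conjugate to $M(x)$.
Thus $\omega(M) \cong M$, and
$$
\eta_t(M,N) =
\begin{cases}
\hom_A(M,N) & \text{for even $t$},
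\\
dd' - \hom_A(M,N) & \text{for odd $t$}.
\end{cases}
$$
The irreducible variety $\md(A,2)$ consists of the orbits of $A$ and $S^2$.
We have $\Omega(A) = 0$ and $\Omega(S^2) \cong S^2$.
So the dimension of the minimal syzygy jumps, and $\Omega$ could not replace $\omega$ in Section~\ref{subsec:truncated}.

\subsection{}
For the same algebra let $d = 2$, and write
$$
M(x) = \begin{pmatrix} 0&0\\1&0 \end{pmatrix},
\qquad
N(x) = \begin{pmatrix} n_{11}&n_{12}\\n_{21}&n_{22} \end{pmatrix}.
$$
Then $M \cong A$ and $r = 2$.
In the proof of Lemma~\ref{lem:cramer} we can take for $W$ the space of upper triangular matrices $h = (h_{ij})$.
The first column of $hM(x) = N(x)h$ gives the equations $h_{12} = n_{11}h_{11}$ and $h_{22} = n_{21}h_{11}$.
Up to a non-zero constant factor we find
$$
f(N) = \begin{pmatrix} 1&n_{11}\\0&n_{21} \end{pmatrix},
$$
so $U$ is defined by $n_{21} \neq 0$.
Since $\hom_A(M,N) = 2$ for all $N$, the matrix $f(N)$ is an isomorphism $M \to N$ for every $N \in U$.
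The module $N = S^2$ shows that the inequality in Theorem~\ref{thm:local} can fail outside $U$.

\end{document}
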